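\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vskip1.5cm
\begin{center}
{\Large\bf\boldmath Comment on the sign ambiguity in $\Delta\Gamma_s$:
resolving it with no assumption on the decay amplitudes}
\vskip2.5cm
{\large\bf Abstract:\\[10pt]}
\parbox[t]{\textwidth}{
This note extends arXiv:0801.1648, where the sign of $\Delta\Gamma_s$ is
obtained without a strong phase but with the CKM angle $\gamma$ as input.
We give a necessary and sufficient condition for a decay to fix the sign when
nothing is assumed about its amplitudes. The condition fails for
$B_s\to D_sK$ and for $B_s\to J/\psi(\mu^+\mu^-)K^+K^-$. It is met once
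$J/\psi\to\Lambda\bar\Lambda$ decays are added to the latter, and the sign is
then that of a single asymmetry. We also construct a test of the sign which is
valid for all amplitudes and sample sizes, and which has the largest asymptotic
significance of any such test.}
\vfill
\end{center}
\end{titlepage}

The tagged analysis of $B_s\to J/\psi\phi$ has two solutions,
$(\phi_s,\Delta\Gamma_s)=(\phi_0,|\Delta\Gamma_s|)$ and
$(\pi-\phi_0,-|\Delta\Gamma_s|)$, in the convention
$\Delta\Gamma_s=\Gamma_L-\Gamma_H$. Nandi and Nierste~\cite{NN} proposed to
choose between them with two observables $S$ and $L$ of $B_s\to D_sK$.
Xie~\cite{Xie} objected to their assumption of a small strong phase $\delta$.
He argued for using only their relation $\tan(\phi_s+\gamma)=(S/L)\cos\phi_s$,
which is free of $\delta$ and goes back to Fleischer~\cite{Fleischer}.
With $s=\sign\Delta\Gamma_s$, this relation reads
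\begin{equation}
 \tan(\phi_0+s\gamma)=\frac SL\cos\phi_0 .
\end{equation}

What is measured is therefore $s\gamma$ modulo $\pi$. An assumption on a strong
phase has been avoided, but one on a weak phase remains, and
$\gamma\to\pi-\gamma$ reverses the answer. The sign was later found to be
positive by LHCb~\cite{LHCb12}, initially at $4.7$ standard deviations, with
the method of Refs.~\cite{BaBar,XCCM}. That method needs no $\gamma$. It takes
as input that the $K^+K^-$ S-wave phase varies slowly while the P-wave phase
rises across the $\phi(1020)$.

Some special decays are known to avoid such input. Azimov and Dunietz~\cite{AD}
used kaon mixing in $B_s\to J/\psi\bar K^0$. Closest to this note is the work
of Charles et al.~\cite{Charles}. They showed, for $\Delta\Gamma=0$ and
$|q/p|=1$, that parity violation in hyperon decay gives the cosine of the weak
phase in $B\to$ hyperon $+$ antihyperon. Chiang~\cite{Chiang} discussed the
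analogous information in the muon helicity in $B\to J/\psi V$. The idea of
using a spin analyser belongs to these authors.

This leaves a general question: which measurements fix $s$ when the decay
amplitudes are completely arbitrary, and how well can they do it? Result~1
below answers the first part for any final state, including those with
unobserved spins or incomplete analysers. Result~2 gives an explicit method in
$B_s\to J/\psi\phi$ itself, with no measurement of muon helicity. Result~3
gives the best attainable significance. We assume the usual CPT-invariant
two-state description of mixing, with known nonzero $\Delta m=m_H-m_L$ and
$|\Delta\Gamma_s|$. CP violation in mixing and in decay is allowed.

Let $x$ denote the observed momenta of the primary decay products. Let the
final state also carry an $n$-valued index, usually a spin, which is analysed
by a secondary decay with outcome $\Omega$. The mass eigenstates
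$p|B_s\rangle\pm q|\bar B_s\rangle$ have decay amplitudes
$A_L(x),A_H(x)\in\mathbb C^n$. These may depend on further unobserved
variables, over which $\sum$ runs. An initial $B_s$ or $\bar B_s$ has amplitude
proportional to
$e^{-im_Lt-\Gamma_Lt/2}A_L\pm e^{-im_Ht-\Gamma_Ht/2}A_H$. For events with
signed tagging dilution $d\in[-1,1]$, the rate is thus the acceptance times
$\tr[E(\Omega)\rho]$, where the matrices $E(\Omega)\ge0$ describe the analyser
and
\begin{equation}\label{rho}
 \rho=e^{-\Gamma_1t}R_1+e^{-\Gamma_2t}R_2
 +d\,e^{-\Gamma t}\left(e^{-i\Delta mt}Z+e^{i\Delta mt}Z^\dagger\right),
 \qquad Z=\sum A_HA_L^\dagger .
\end{equation}
Here $\Gamma_1<\Gamma_2$ are the two widths and $\Gamma$ is their mean. For
$s=+1$ one has $R_1=\sum A_HA_H^\dagger$ and $R_2=\sum A_LA_L^\dagger$, and for
$s=-1$ the two are exchanged. The factors $|p|^{-2}$ and $|q|^{-2}$ act like a
production asymmetry and are absorbed in $d$ and its distribution.

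Let $\mathcal E$ be the complex linear span of the $E(\Omega)$. After dropping
states that are never detected, it contains a positive definite matrix. We
suppose that every $\Omega$ is accepted over some range of $t$ with $d\ne0$.
Define
\begin{equation}
 W_+=\begin{pmatrix}R_1&Z\\ Z^\dagger&R_2\end{pmatrix},\qquad
 W_-=\begin{pmatrix}R_1&Z^\dagger\\ Z&R_2\end{pmatrix}.
\end{equation}
For the true sign, $W_s=\sum VV^\dagger\ge0$, where $V$ is the column
$(A_H,A_L)$ if $s=+1$ and $(A_L,A_H)$ if $s=-1$. Conversely, every positive
semidefinite matrix has this form for some amplitudes. In the language of
quantum information, $W_s$ is the Choi matrix~\cite{Choi} of the decay, and
\emph{reversing the sign of $\Delta\Gamma_s$ is its partial transposition}.

\medskip\noindent{\bf Result 1.}
{\it Let $s$ be the true sign and fix $x$. The sign $-s$ is excluded, in the
sense that no amplitudes reproduce the rate with it, if and only if
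\begin{equation}\label{crit}
 \tr(GW_{-s})<0\quad\text{for some $G\ge0$ whose four $n\times n$ blocks lie in
 $\mathcal E$.}
\end{equation}
In particular:

(a) If all $E(\Omega)$ are real in some basis, $-s$ is never excluded.

(b) If $\mathcal E$ contains all matrices, $-s$ is excluded exactly when
$W_{-s}$ has a negative eigenvalue. For $n=2,3$ this happens exactly when $W_s$
is entangled, that is, not a sum of tensor products of positive semidefinite
matrices.

(c) If in case (b) there are no unobserved variables, $-s$ is excluded exactly
when $A_H$ and $A_L$ are linearly independent.}
\medskip

To prove this, put
\[
 \tau=\begin{pmatrix}e^{-\Gamma_1t}&d\,e^{-\Gamma t+i\Delta mt}\\
 d\,e^{-\Gamma t-i\Delta mt}&e^{-\Gamma_2t}\end{pmatrix},\qquad
 F_+=\tau\otimes E,\qquad F_-=\tau^T\otimes E .
\]
Then $\tr(E\rho)=\tr(F_+W_+)=\tr(F_-W_-)$, and the rates that are possible with
a sign $\sigma$ form the convex cone
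\begin{equation}
 \mathcal C_\sigma=\{\tr(F_\sigma W'):\ W'\ge0\}.
\end{equation}
The four exponentials in $\tau$ are linearly independent. Hence the $F_\sigma$
span the real space $\mathcal G$ of Hermitian matrices with blocks in
$\mathcal E$. If $\Pi$ is the orthogonal projection on $\mathcal G$, the sign
$-s$ fits exactly when $\Pi W_{-s}=\Pi W'$ for some $W'\ge0$. The cone of all
such $\Pi W'$ is closed: $\mathcal G$ contains a positive definite matrix, so a
bound on $\Pi W'$ is a bound on $W'$. By the separating hyperplane theorem,
$\Pi W_{-s}$ lies outside this cone exactly when some $G\in\mathcal G$ has
$\tr(GW_{-s})<0$ and $\tr(GW')\ge0$ for all $W'\ge0$. The last condition means
$G\ge0$, which gives (\ref{crit}).

For (a), take $W'=W_s^T\ge0$. Its blocks are the transposes of those of
$W_{-s}$, and $\tr(EX^T)=\tr(EX)$ for symmetric $E$. For (b), $\Pi$ is the
identity. The second statement in (b) is the Peres--Horodecki
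theorem~\cite{PH}, by which a state on $\mathbb C^2\otimes\mathbb C^2$ or
$\mathbb C^2\otimes\mathbb C^3$ is entangled if and only if its partial
transpose has a negative eigenvalue. For (c), let $V$ have Schmidt coefficients
$a_1,a_2$. Apart from zeros, the partial transpose of $VV^\dagger$ has
eigenvalues $a_1^2$, $a_2^2$ and $\pm a_1a_2$. With $h=|A_H|^2$ and
$\ell=|A_L|^2$, the product $a_1^2a_2^2$ is the Gram determinant
$h\ell-|A_L^\dagger A_H|^2$. This completes the proof.\footnote{The separation
argument is the usual finite-dimensional proof of Arveson's extension
theorem~\cite{Arveson}. Partial transposition is known as a local time
reversal~\cite{STV}, and a similar conjugation ambiguity occurs in the
self-testing of quantum devices~\cite{MM}. Entanglement in $b$-hadron decays
and in Choi matrices of collider processes has been studied for other purposes
in Refs.~\cite{recent}.}

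Case (a) contains $B_s\to D_sK$, where $n=1$. It also contains
$B_s\to J/\psi(\mu^+\mu^-)K^+K^-$ over the whole $K^+K^-$ mass range. Indeed,
in the Cartesian basis of $J/\psi$ polarisations, a muon with direction
$\hat k$ and velocity $\beta$ has
\begin{equation}\label{Emu}
 E_\mu\propto1-\beta^2\hat k\hat k^T .
\end{equation}
Neither channel, nor their combination, can therefore give the sign without
some input on the amplitudes.

By contrast, one analysed hyperon is generically enough, even if another spin
is summed over. In $B_s\to p\bar\Lambda K^-$ with the proton spin unobserved,
case (b) applies with $n=2$, and $W_s$ generically has rank two. The product
vectors in its range are the zeros of a quadratic form, so they either lie
along at most two directions or fill the range. In both cases an unentangled
$W_s$ is a sum of two product terms of rank one. Such sums have at most $10$
real parameters, whereas positive matrices of rank two have $12$.

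We now return to $B_s\to J/\psi K^+K^-$ and add the decays
$J/\psi\to\Lambda\bar\Lambda$, $\Lambda\to p\pi^-$. Use right-handed axes fixed
by the kaon momenta in the $J/\psi$ rest frame, with spin matrices
$(J_k)_{ij}=-i\epsilon_{kij}$. Let $\hat k$ be the $\Lambda$ direction and
$\xi$ the cosine of the proton helicity angle. The other baryon decay angles
are averaged over.

A $J/\psi$ with $\hat k\cdot\vec J=\pm1$ can only give a $\Lambda$ of helicity
$\pm\frac12$, which decays according to $1\pm\alpha\xi$. By parity these two
rates are equal, and $\hat k\cdot\vec J=0$ gives no net helicity. The
projectors on the three states satisfy $P_0=\hat k\hat k^T$ and
$P_+-P_-=\hat k\cdot\vec J$. Normalised to unit average, the analyser is
\begin{equation}\label{ELam}
 E_\Lambda=\frac{3f}{2}\left(1-\hat k\hat k^T\right)+3(1-f)\,\hat k\hat k^T
 +\frac{3\alpha f}{2}\,\xi\,\hat k\cdot\vec J ,
\end{equation}
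where $f$ is the fraction of decays with $\hat k\cdot\vec J=\pm1$. The
distribution $1+\alpha_\psi\cos^2\theta$ in
$e^+e^-\to J/\psi\to\Lambda\bar\Lambda$ gives
$f=2(1+\alpha_\psi)/(3+\alpha_\psi)$. The measured values are
$\alpha_\psi\simeq0.47$, so that $f\simeq0.85$, and
$\alpha\simeq0.75$~\cite{BES}. That $\alpha$ is positive is known from the
rescattering of the decay protons~\cite{CO}.

The matrices (\ref{Emu}) span the symmetric matrices, and the last term of
(\ref{ELam}) supplies the antisymmetric ones. With the kaon momenta resolved we
are in case (c), and the solution can be written down. Decompose
\begin{equation}
 Z=Q+\tfrac12\,\vec\jmath\cdot\vec J,\qquad Q=Q^T,\qquad
 \vec\jmath=\tr(\vec JZ).
\end{equation}
Up to a common normalisation of $R_1$, $R_2$ and $Z$, the muon sample measures
$Q$ and
\begin{equation}
 K=\re\left(R_1\tr R_2-R_2\tr R_1\right).
\end{equation}
One has $K\neq0$ exactly when the untagged muon angular distribution at $x$
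changes with $t$. This change is observed, and is the effect by which
$|\Delta\Gamma_s|$ is measured~\cite{LHCb13}.

\medskip\noindent{\bf Result 2.}
{\it For arbitrary $A_L(x)$ and $A_H(x)$, and wherever $K\ne0$, the equations
\begin{equation}\label{j0}
 \vec\jmath_0\,\vec\jmath_0^{\;T}=4\adj Q,\qquad
 [Q,\vec\jmath_0^{\;*}\!\cdot\vec J\,]+[\vec\jmath_0\cdot\vec J,Q^\dagger]=2K
\end{equation}
have exactly one solution, and $\vec\jmath=s\,\vec\jmath_0$. Here $\adj$ is the
adjugate matrix, so $\vec\jmath_0$ depends on muon data alone. For
$\Lambda\bar\Lambda$ events in this region define
\begin{equation}
 w=d\,\xi\;\hat k\cdot\re\left(\vec\jmath_0(x)\,e^{-i\Delta mt}\right),\qquad
 Y=\sum_{\rm events}g\,w ,
\end{equation}
where $g>0$ is any weight that makes the weighted acceptance, including the
distribution of $d$, even in $\xi$ and even in $d$. Then the expectation value
$\overline Y$ is nonzero and}
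\begin{equation}\label{main}
 \boxed{\ \sign\Delta\Gamma_s=\sign\overline Y\ }
\end{equation}

For the proof, note that $Z=A_HA_L^\dagger$ gives
$\vec\jmath=iA_H\times A_L^*$ and
\[
 Q=(A_H,A_L^*)\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}(A_H,A_L^*)^T ,
\]
where $(A_H,A_L^*)$ is a $3\times2$ matrix. The Cauchy--Binet formula yields
\[
 \adj Q=-\tfrac14(A_H\times A_L^*)(A_H\times A_L^*)^T
 =\tfrac14\,\vec\jmath\,\vec\jmath^{\;T}.
\]
The solutions of the first equation in (\ref{j0}) are therefore
$\pm\vec\jmath$. Next,
\begin{equation}\label{comm}
 [Z,Z^\dagger]=\ell\,A_HA_H^\dagger-h\,A_LA_L^\dagger
 =s\left(R_1\tr R_2-R_2\tr R_1\right).
\end{equation}
The commutator of two symmetric or two antisymmetric matrices is antisymmetric,
and that of one of each kind is symmetric. The symmetric part of (\ref{comm})
is thus
\[
 [Q,\vec\jmath^{\;*}\!\cdot\vec J\,]+[\vec\jmath\cdot\vec J,Q^\dagger]=2sK .
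\]
The left side is odd in $\vec\jmath$. If $K\ne0$, it follows that
$\vec\jmath\ne0$, and that $s\vec\jmath$ solves the second equation in
(\ref{j0}) while $-s\vec\jmath$ does not.

Finally, $w$ is odd in both $\xi$ and $d$, so only the part of the rate with
the same property contributes to $\overline Y$. By (\ref{rho}) and
(\ref{ELam}) this part is $3s\alpha f e^{-\Gamma t}w$. With $\varepsilon$ the
acceptance,
\begin{equation}\label{mean}
 \overline Y=3s\,\alpha f\int g\,\varepsilon\,e^{-\Gamma t}\,w^2 ,
\end{equation}
where the integral is over all event variables. Since $\alpha f>0$, this proves
(\ref{main}).

No strong phase, weak phase, line shape or partial wave expansion has been
used, and neither has the relation $\Delta\Gamma_s=2|\Gamma_{12}|\cos\phi_s$.
The one external sign is that of $\alpha$, which does not involve $b$ quarks.
Some such calibration is unavoidable: by the proof of Result~1(a), replacing
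every $E$ by $E^T$ exchanges the two signs.

It remains to extract as much significance as possible from a finite sample.
The following applies to any decay covered by Result~1. Write $y=(t,d,\Omega)$,
where $\Omega$ may include the secondary decay mode. The events form a Poisson
process on a bounded region, with intensity
\[
 N\,\mu(dx)\,\nu_x(dy)\,r(x,y),\qquad r(x,\cdot)\in\mathcal C_s,\qquad
 \langle r\rangle=1 .
\]
Here $\nu_x$ is a known probability distribution describing acceptance and
tagging, and $\langle\cdot\rangle$ is the average over it. The mean yield $N$,
the probability distribution $\mu$ and the function $r$ are unknown.

We suppose that the eigenvalues of $F_\pm$ lie between two positive constants
with ratio $C$. This holds for (\ref{Emu}) and (\ref{ELam}) when $t$ is bounded
and $|d|\le d_{\max}<1$. Every $r'\in\mathcal C_\pm$ then obeys
$C^{-1}\langle r'\rangle\le r'\le C\langle r'\rangle$.

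To test a sign $\sigma$, take any guess $\hat r(x,y)$ with values in
$[C^{-1},C]$, chosen independently of the events to be tested. At each $x$ let
$r_0$ minimise
\begin{equation}
 \Phi(\hat r,r')=\left\langle\hat r\ln(\hat r/r')-\hat r+r'\right\rangle
\end{equation}
over $r'\in\mathcal C_\sigma$. This is a convex problem in one $2n\times2n$
matrix. Put
\begin{equation}
 p=\min\Big\{1,\ \prod_{\rm events}r_0/\hat r\Big\}.
\end{equation}
The construction is the reverse information projection of
Refs.~\cite{evalue}, applied at each $x$. It can be used here because
$\mathcal C_\sigma$ is a convex cone.

\medskip\noindent{\bf Result 3.}
{\it (a) If $\sigma$ is the true sign, then $\Prob(p\le u)\le u$ for all
$u\in[0,1]$, whatever the amplitudes, the yield and the guess.

(b) If $\sigma$ is the wrong sign, $\hat r$ can be obtained from a vanishing
fraction of the data in such a way that, in probability as $N\to\infty$,
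\begin{equation}
 -\frac{\ln p}{N}\ \longrightarrow\
 D=\int\mu(dx)\,\min_{r'\in\mathcal C_\sigma}\Phi(r,r') .
\end{equation}
One has $D>0$ exactly when (\ref{crit}) holds on a set of positive
$\mu$-measure.

(c) In the situation of (b), any other $p$-value $p'$ with property (a)
satisfies $\Prob(-\ln p'\ge N(D+\eta))\to0$ for every $\eta>0$.}
\medskip

The best significance available without assumptions on the amplitudes is thus
asymptotically $\sqrt{2ND}$ standard deviations.

To prove the result, first minimise $\Phi$ over the scale of $r'$, which gives
$\langle r_0\rangle=\langle\hat r\rangle$. This slice of the cone is compact
and $\Phi$ is strictly convex on it. Hence $r_0$ exists, is unique and lies in
$[C^{-2},C^2]$. For any $r'\in\mathcal C_\sigma$ and $\lambda\ge0$, the
function $r_0+\lambda r'$ is in the cone, so the derivative of $\Phi$ at
$\lambda=0$ is not negative:
\[
 \langle r'(\hat r/r_0-1)\rangle\le0 .
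\]
If $\sigma$ is true we may take $r'=r$. For a Poisson process the expectation
of $\prod\hat r/r_0$ is
$\exp[N\int\mu(dx)\langle r(\hat r/r_0-1)\rangle]$, which is then at most one.
Markov's inequality gives (a).

For (b), set aside a subsample of mean size $M$, with $M\to\infty$ and
$M/N\to0$. Divide the $(x,y)$ region into $m=o(M)$ cells whose diameters tend
to zero. In each cell let $\hat r$ be the observed count divided by the count
expected for $r=1$ at the observed values of $x$, truncated to $[C^{-1},C]$,
with $0/0=1$. Each of the two counts has variance at most its mean. After
division by $M$, their absolute errors summed over cells therefore have mean at
most $\sqrt{m/M}\to0$. The ratio of their means is the cell average of $r$,
and these averages tend to $r$ in $L^1(\mu\nu)$. Hence
$\|\hat r-r\|_1\to0$ in probability.

Given $\hat r$, the sum of $\ln(\hat r/r_0)$ over the remaining events has
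variance $O(N)$, because its terms are bounded. Its mean is
\[
 (N-M)\int\mu(dx)\,\langle r\ln(\hat r/r_0)\rangle
 =(N-M)\Big[\int\mu(dx)\,\Phi(\hat r,r_0)+O(\|\hat r-r\|_1)\Big].
\]
All minimisers lie in $[C^{-2},C^2]$, where
$|\Phi(\hat r,r')-\Phi(r,r')|\le3\ln C\,\langle|\hat r-r|\rangle$. The bracket
is thus $D+O(\|\hat r-r\|_1)$, which proves the limit. The minimum of
$\Phi(r,\cdot)$ vanishes exactly when $r\in\mathcal C_\sigma$, so the statement
about $D>0$ follows from Result~1.

For (c) we use the standard change of measure argument~\cite{Rag}. Let $r_0$ be
the minimiser for $\hat r=r$, and let $\Prob_0$ refer to the process with rate
$r_0$, which has sign $\sigma$ and the same $N$ and $\mu$. The log-likelihood
ratio is $T=\sum\ln(r/r_0)$, and $T/N\to D$ under the true rate. Moreover
\begin{align*}
 &\Prob\left(p'\le e^{-N(D+\eta)},\ T\le N(D+\eta/2)\right)\\
 &\qquad\le e^{N(D+\eta/2)}\Prob_0\left(p'\le e^{-N(D+\eta)}\right)
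 \le e^{-N\eta/2}.
\end{align*}
Since $\Prob(T>N(D+\eta/2))\to0$, this proves (c).

The matrix $W'$ behind $r_0$ may have rank above one, as if there were
unobserved variables. If $\mu$ has no atoms, as in $J/\psi K^+K^-$, (c) still
holds for tests that are only required to be valid at rank one. To see this,
write $W'(x)$ as the average of $2n$ matrices of rank at most one. Divide the
$x$ region into $m$ cells of equal measure and pick one of the $2n$ terms at
random in each cell. Up to $O(N^2/m^2)$ in total variation, a cell holds at
most one event and its distribution is linear in the rate. The resulting
mixture is then within $O(N^2/m)$ of $\Prob_0$. Letting $m\to\infty$ at fixed
$N$ shows that the test is valid under $\Prob_0$ too.

As an illustration we estimate the sample needed for the simple statistic $Y$.
For this estimate only, we take a flat acceptance and an exactly known
$\vec\jmath_0$, average over the fast oscillation, and neglect background, CP
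violation, the S-wave and terms of order $\Delta\Gamma_s/\Gamma$. Then $A_L$
lies in the plane of the kaon momenta and $A_H$ is normal to it~\cite{DDLR},
so that $|\vec\jmath_0|^2=h\ell$. In terms of the kaon helicity angle,
\[
 \ell=3|A_0|^2\cos^2\theta_K+\tfrac32|A_\parallel|^2\sin^2\theta_K,\qquad
 h=\tfrac32|A_\perp|^2\sin^2\theta_K .
\]
Choose $g=1/(h+\ell)$ and let $I$ be the average of $h\ell/(h+\ell)$ over
$\cos\theta_K$. The fractions
$(|A_0|^2,|A_\parallel|^2,|A_\perp|^2)\simeq(0.52,0.23,0.25)$~\cite{PDG} give
$I\simeq0.16$.

Let $N_{\rm eff}$ be the number of $\Lambda\bar\Lambda$ events times the mean
of $d^2$. Equation (\ref{mean}) gives
$\overline Y=s\,\alpha fIN_{\rm eff}/6$. For $f\ge2/3$ and any real vector
$\vec v$, the angular average of $\xi^2(\hat k\cdot\vec v)^2E_\Lambda$ is at
most $(1+f)|\vec v|^2/15$. The variance of $Y$ is therefore at most
$(1+f)IN_{\rm eff}/30$. In units of the standard deviation, the two solutions
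are separated by at least
\begin{equation}
 \left[\frac{10\,\alpha^2f^2I}{3(1+f)}\,N_{\rm eff}\right]^{1/2}
 \simeq0.34\sqrt{N_{\rm eff}} .
\end{equation}
Five standard deviations are reached with $N_{\rm eff}\simeq220$.

The full chain to $p\pi^-\bar p\pi^+K^+K^-$ has a branching fraction of about
$4\times10^{-7}$~\cite{PDG}, and the kaons locate the $B_s$ decay vertex. A
sample of $10^{12}$ $Z$ decays contains about $3\times10^{10}$ $B_s$ and
$\bar B_s$ mesons, and hence about $10^4$ such chains. It would suffice for the
product of reconstruction efficiency and tagging power, including the effect of
time resolution, to be about $2\%$. This is a statistical estimate without
detector simulation. We have no reason to doubt that $\Delta\Gamma_s>0$; such a
measurement would establish it with no assumption on any $B_s$ decay amplitude.

\end{document}
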